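# Memory in static critical exponents from local dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

A system with an absorbing state can remember its preparation even when it is conditioned to survive for arbitrarily long. Chhajed and Mohanty found that this memory can enter a fluctuation exponent. Their model has global rates that are exponential in the system size, and it is prepared in a power-law ensemble of initial densities. We show that neither ingredient is needed. We construct a translation-invariant nearest-neighbour model with size-independent rates, and determine its quasi-stationary state for uncorrelated initial conditions of density $\rho_0$. The critical point does not depend on $\rho_0$, but the order-parameter exponent is $\beta=\ln\rho_0/\ln q$, where $q$ is a fixed rate. A single dynamics thus produces every $\beta>0$. The fluctuation and lifetime exponents vary as well. We also derive a necessary and sufficient condition for memory in finite Markov processes whose particle number cannot increase. It shows that the escape-rate criterion conjectured by Chhajed and Mohanty is not necessary, and replaces it by a summability condition.

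## I. Introduction

Many stochastic models of reactions, epidemics and populations have absorbing configurations, which the dynamics can enter but never leave. A finite system is eventually absorbed, so its long-lived behaviour is described by the quasi-stationary (QS) state: the long-time distribution conditioned on survival [1].

Whether this state is unique depends on the communicating classes (CCs), the maximal sets of mutually accessible configurations. If the nonabsorbing configurations form one CC, the Perron–Frobenius theorem gives a unique QS state. If they form several, there can be many QS states. Their classification at fixed system size is well understood [2–5].

Chhajed and Mohanty [6] asked what remains of this nonuniqueness in the thermodynamic limit. In their birth–death–diffusion (BDD) model without birth, particles die at a rate $e^{-L\rho(2d-\rho)}$ set by the global density $\rho$. For $d>0$ the QS density is $\min(\rho_0,d)$, where $\rho_0$ is the initial density. For each fixed $\rho_0$, the memory therefore disappears close to the critical point $d=0$. It returns if $\rho_0$ is drawn with weight proportional to $\rho_0^{\,a}$. The variance of the density then scales as $d^{\,a+3}$, while $\beta=1$ for all $a$. They also conjectured a general criterion for memory.

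In local models, dependence on the initial state is familiar for *dynamic* exponents, such as those of spreading and decay [7–10]. The static exponents of those models are found to be independent of the preparation. Two questions remain:

- Can a static exponent depend on the initial density when the dynamics is local, homogeneous and independent of system size, and the initial state contains no power law?
- What is the exact condition for memory to survive the thermodynamic limit?

In this article we answer both. Sections II–IV give a nearest-neighbour model in which $\beta$ itself varies continuously with the density of an uncorrelated initial state. We know of no earlier homogeneous local model with this property. Section V gives the criterion and counterexamples to the conjecture of Ref. [6].

The construction borrows three ideas. Power laws arise from competition between two exponentials, as in Griffiths singularities [11,12]. An initial state can act as disorder for a homogeneous dynamics, as in disorder-free localization [13]. Finally, passage times are controlled by a potential barrier, as for random walks in random environments [14].

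## II. A walker–cluster model

Consider hard-core particles on a ring of $L$ sites. A *cluster* is a maximal run of occupied sites. Some empty sites carry a *mark*. A *compartment* consists of a marked site and the sites to its right, up to but excluding the next marked site.

Each compartment contains one walker. A walker is free, moving right ($R$ or $R'$), moving back ($B$), armed ($A$), erasing ($E$), or spent ($S$). The parameters are a fixed $q\in(0,1)$ and a control parameter $\Delta\in[-1,1)$. The rules are as follows.

1. A free walker sits on an empty site. It steps left at rate 1 unless its site is marked, and becomes $B$ if it lands on a particle. It steps onto an empty right neighbour at rate 1. It steps onto an occupied right neighbour at rate $1-\Delta$ as $R$, and at rate 1 as $R'$.
2. $R$ steps right and $B$ steps left, both at rate 1. $R'$ steps right at rate $q$, and turns into $B$ without moving at rate $1-q$. All three become free on reaching an empty site.
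3. A step to the right onto a marked site is not carried out. The walker stays where it is and becomes $A$.
4. $A$, $E$ and $S$ step left at rate 1, except that on a marked site $A$ and $S$ become free at rate 1. On the right end of a cluster, $A$ also turns into $E$ at rate 1. $E$ removes the particle from each site it leaves, and becomes $S$ on reaching an empty site.
5. If $A$ is immediately to the left of a marked site holding a free walker, then at rate 1 the armed walker and the mark disappear.

In words, a walker that crosses its compartment sweeps back and may erase one whole cluster. Neighbouring compartments can merge. Every rule involves at most two adjacent sites, and no rate depends on position or on $L$.

The particle number $N$ never increases, and the system is absorbed when $N=0$. Absorption is certain, so no particle is permanent.

To prepare the system, occupy each site independently with probability $\rho_0\in(0,1)$. Give every other site a mark and a free walker. The full and empty samples, which are exponentially unlikely, are discarded.

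For an initial configuration $x$ and absorption time $\tau$, the QS state is

$$
\mathbb Q_x=\lim_{t\to\infty}\mathbb P_x(X_t\in\cdot\mid\tau>t). \tag{1}
$$

As in Ref. [6], we take this limit first, then average over the preparation, and finally let $L\to\infty$. The order parameter and its fluctuation are

$$
\varrho=\lim_{L\to\infty}\langle N/L\rangle,\qquad
\chi=\lim_{L\to\infty}L\,\mathrm{Var}(N/L). \tag{2}
$$

We need a few facts about finite absorbing chains, proved in Appendix A. The probability of remaining in a nonabsorbing CC $C$ decays at a rate $\lambda_C$. Following Ref. [3], call $C$ *maximal* if every other nonabsorbing CC accessible from it has a strictly larger rate. Each maximal class carries a QS distribution $\mathbb Q_C$, supported on the configurations accessible from $C$.

Let $\Lambda$ be the smallest rate among the classes accessible from $x$. Then $\mathbb Q_x$ is a mixture of distributions $\mathbb Q_C$ with $C$ maximal, accessible from $x$, and $\lambda_C=\Lambda$. Its mean lifetime is $1/\Lambda$.

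Let $T_C$ be the largest mean exit time from $C$, and let $|C|$ be the number of configurations in $C$. Then

$$
\frac1{\lambda_C}\le T_C\le\frac{|C|}{\lambda_C}. \tag{3}
$$

For any set $\mathcal B$ of configurations,

$$
\mathbb Q_C(\mathcal B)\le\lambda_C\max_y\mathbb E_y[\text{total time spent in }\mathcal B], \tag{4}
$$

where $y$ runs over the support of $\mathbb Q_C$.

## III. Absorbing phase transition

Assign to a cluster of $n\ge1$ particles the weight

$$
w(n)=-\ln(1-\Delta+q^n), \tag{5}
$$

and set $w(0)=0$. For $\Delta\le0$, every cluster has negative weight. For $\Delta>0$, the weight is positive exactly when $n\ge m$, where $m$ is the smallest integer with $q^m<\Delta$.

The model has the following two phases, as we prove in Sec. IV.

1. **Absorbing phase.** For $-1\le\Delta\le0$, we have $\varrho=0$ and $1/\Lambda\le15L^2$.

2. **Active phase.** Let $0<\Delta<1$, with $\Delta$ not an integer power of $q$. Call *pruned* the configuration obtained from the initial one by deleting all clusters shorter than $m$. With probability $1-O(L^{-3})$, the particle configuration in the QS state differs from the pruned one at only $O(\ln^2L)$ sites. Moreover,

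$$
\varrho=\rho_0^{\,m}\,[m-(m-1)\rho_0], \tag{6}
$$

$$
\varrho(1-\varrho)\le\chi\le(4m-3)\varrho, \tag{7}
$$

and, in probability,

$$
\frac1L\ln\frac1\Lambda\;\longrightarrow\;
\sigma=(1-\rho_0)^2\sum_{n\ge m}\rho_0^{\,n}\,w(n)>0. \tag{8}
$$

The critical point is thus $\Delta_c=0$ for every preparation. The lifetime is at most polynomial in $L$ on one side and exponential on the other.

To extract the exponents, define $\beta=\ln\rho_0/\ln q$. Since $q\Delta\le q^m<\Delta$ and $\rho_0^m=(q^m)^\beta$,

$$
\rho_0\Delta^\beta\le\rho_0^m<\Delta^\beta,\qquad
m=\frac{\ln\Delta}{\ln q}+O(1).
$$

For $\Delta\le1/2$ we have $w(n)\le2\Delta$ for all $n$, and $w(n)\ge(1-q)\Delta$ for $n>m$. Hence, as $\Delta\to0^+$,

$$
\varrho\asymp\Delta^\beta\ln\frac1\Delta,\qquad
\chi=\Delta^{\beta+o(1)},\qquad
\sigma\asymp\Delta^{1+\beta}, \tag{9}
$$

where $\asymp$ means equality up to constant factors. With the convention $\chi\sim\Delta^{-\gamma}$, the static exponents are

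$$
\boxed{\;\beta=\frac{\ln\rho_0}{\ln q},\qquad \gamma=-\frac{\ln\rho_0}{\ln q}.\;} \tag{10}
$$

For fixed $q$, the exponent $\beta$ sweeps out $(0,\infty)$ as $\rho_0$ varies. For example, at $q=1/2$ the initial densities $1/2$ and $1/4$ give $\beta=1$ and $\beta=2$.

The density is self-averaging, so a single typical sample has the density (6). As a function of $\Delta$ it is a staircase, with steps at $\Delta=q^n$ that accumulate at the critical point. The power laws therefore carry log-periodic modulations.

## IV. Non-unique quasi-stationary state under local rules

We first identify the relevant classes and their lifetimes, and then treat the two phases.

### A. Classes and barriers

Fix a single mark and a nonempty set $K$ of the initial clusters. Let $C_K$ consist of the configurations with this mark, exactly these clusters, and a walker in any state other than $E$ or $S$.

The walker can always cross the ring and sweep back without erasing. Starting from the mark, it can reach every configuration of $C_K$. Turning into $E$ is irreversible. Thus $C_K$ is a CC, and $|C_K|\le4L$.

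Every $C_K$ is accessible from the initial configuration. Rule 5 can remove all marks but one, and the unwanted clusters can then be erased one by one. Appendix B shows that every maximal class with rate $\Lambda$ is of the form $C_K$. Since $\mathbb Q_x$ is a mixture over such classes, it suffices to study one of them, with its mark placed at site 0.

List the empty sites as $0=h_0<h_1<\dots<h_{M-1}$, and put $h_M=L$. *Link* $j$ joins $h_{j-1}$ to $h_j$ and contains $n_j\ge0$ particles.

A free walker launches leftward crossings of a link at rate 1, and they always succeed. Successful rightward crossings are launched at rate $e^{-w(n_j)}$. Indeed, $R$ always gets through a cluster of length $n$, whereas $R'$ does so with probability $q^n$ and otherwise returns.

The walker therefore moves in a potential with increments $w(n_j)$. Its barrier is

$$
H(K)=\max\Big\{0,\ \max_{i\le j}\sum_{l=i}^{j}w(n_l)\Big\}. \tag{11}
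$$

Appendix C gives the bounds

$$
\exp\Big(\sum_{j=1}^M w(n_j)\Big)\le T_{C_K}\le15L^2e^{H(K)}. \tag{12}
$$

### B. Active phase

Call a cluster *long* if it has at least $m$ particles, and *short* otherwise. Since $\Delta$ is not a power of $q$ and $w(n)\to-\ln(1-\Delta)>0$,

$$
\delta=\inf_{n\ge1}|w(n)|>0.
$$

Choose $\ell=\lceil c\ln L\rceil$. The probability that some arc of $\ell$ sites lacks the pattern $0\,1^m\,0$ initially is at most

$$
L\,\big[1-(1-\rho_0)^2\rho_0^m\big]^{\lfloor\ell/(m+2)\rfloor}.
$$

This is below $L^{-3}$ for a large enough constant $c$. We may therefore assume that every such arc contains a complete long cluster. In particular, all clusters are shorter than $\ell$.

Let $K^*$ be the set of long clusters and $H^*$ their total weight. Then $H(K)\le H^*$ for every $K$, and $H^*\ge\delta\lfloor L/\ell\rfloor$. We apply Eqs. (3) and (12) twice: to a class with rate $\Lambda$ for the lower bound, and to $C_{K^*}$ for the upper bound. This gives

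$$
\frac{e^{-H^*}}{15L^2}\le\Lambda\le4L\,e^{-H^*}. \tag{13}
$$

A cluster of length $n\le L-2$ begins at a given site with probability $(1-\rho_0)^2\rho_0^n$, and $w$ is bounded. The law of large numbers gives $H^*/L\to\sigma$, which proves Eq. (8).

Now set $u=7\ln L$, so that $u<H^*$ for large $L$. Let $\mathcal B$ contain all configurations with an $E$ or $S$ walker, together with all classes $C_K$ for which $H(K)\le H^*-u$.

A trajectory visits at most $L$ classes $C_K$. It also has at most $L$ episodes in the states $E$ and $S$, each of mean duration at most $L$. Equations (4), (12) and (13) yield

$$
\mathbb Q_C(\mathcal B)\le4Le^{-H^*}\cdot L\big(15L^2e^{H^*-u}+L\big)\le64L^{-3}. \tag{14}
$$

Consider a configuration outside $\mathcal B$, with cluster set $K$. Let $I$ be the arc of links that attains the maximum in Eq. (11). The deficit $H^*-H(K)$ is less than $u$. It equals the sum of $|w|$ over two kinds of clusters:

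- long clusters that have been erased or lie outside $I$;
- short clusters that survive inside $I$.

There are at most $u/\delta$ such clusters. The arc complementary to $I$ thus contains at most $u/\delta$ long clusters of the initial state, so its length is at most $(u/\delta+1)\ell$. Inside $I$, the configuration differs from the pruned one at no more than $u\ell/\delta$ sites. The total discrepancy is at most

$$
(2u/\delta+1)\,\ell=O(\ln^2L), \tag{15}
$$

as claimed.

It remains to compute moments. Let $\eta_i$ be the occupation of site $i$ in the pruned configuration. By Eqs. (14) and (15), and since $N\le L$,

$$
\Big\langle\Big(N-\sum_i\eta_i\Big)^2\Big\rangle=O(\ln^4L).
$$

Both limits in Eq. (2) can therefore be computed from $\eta$. Its mean is

$$
\sum_{n\ge m}n(1-\rho_0)^2\rho_0^n=\rho_0^m[m-(m-1)\rho_0],
$$

which is Eq. (6).

The variable $\eta_i$ depends only on the initial occupations within distance $m-1$ of $i$. Hence

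$$
\chi=\sum_{|k|\le2m-2}\mathrm{Cov}(\eta_0,\eta_k).
$$

Each $\eta_i$ is an increasing function of independent variables, so every covariance is nonnegative by Harris's inequality [15]. Every covariance is also at most $\varrho$, and the $k=0$ term equals $\varrho(1-\varrho)$. This proves Eq. (7).

### C. Absorbing phase

For $\Delta\le0$, all barriers vanish. Equations (3) and (12) give $\Lambda\ge1/(15L^2)$.

To bound the density we use Eq. (18), derived in Sec. V:

$$
\mathbb Q_C(N>n)\le e^{-\Lambda t_n}.
$$

Here $t_n$ is the smallest mean absorption time among the configurations through which the set $\{N\le n\}$ can be entered from $C$. Take $n=\lfloor\varepsilon L\rfloor$ with $0<\varepsilon\le1/4$. If $N(C)\le n$, there is nothing to prove.

With probability tending to one, all initial clusters are shorter than some $\ell=O(\ln L)$. An entrance configuration has exactly $n$ particles and an $E$ or $S$ walker. It thus has $k_0\ge n/\ell-1$ intact clusters. Before each of them is erased, the walker must cross the whole ring starting from the mark.

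Appendix C shows that such a crossing takes mean time at least $L^2/[8(k+1)]$ when $k$ clusters remain and $N\le L/4$. Therefore

$$
t_n\ge\frac{L^2}8\sum_{k=1}^{k_0}\frac1{k+1}\ge\frac{L^2}8\ln\frac n{2\ell},
$$

and

$$
\mathbb Q_C(N>n)\le(2\ell/n)^{1/120}\longrightarrow0. \tag{16}
$$

Since $\varepsilon$ can be arbitrarily small, $\varrho=0$.

## V. Exact criteria for memory

Consider now any family of finite absorbing Markov chains indexed by $L$. Assume that there is a particle number $N$ which never increases, takes all values $0,\dots,L$, and vanishes exactly on the absorbing set. We make no assumption on the arrangement of the CCs, their internal dynamics, or a separation of time scales.

We say that the family has *memory* if, for some $\varepsilon>0$ and infinitely many $L$, two initial configurations with $N\ge\varepsilon L$ have QS mean densities differing by at least $\varepsilon$.

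Let $C$ be a maximal class with rate $\lambda=\lambda_C$. Let $\mu$ be the law of the first configuration outside $C$, when the chain starts from the QS distribution of $C$ taken in isolation. Let $\tau_n$ be the first time at which $N\le n$, so that $\tau_0=\tau$.

By Eq. (A2), $\mathbb Q_C$ is proportional to a measure that gives weight 1 to $C$ and weight $\lambda\,\mathbb E_\mu\int_0^\tau e^{\lambda t}\mathbf 1_{\{X_t=y\}}\,dt$ to each $y\notin C$. Since $N$ never increases, the total weight of $\{N>n\}$ for $0\le n<N(C)$ is

$$
1+\lambda\,\mathbb E_\mu\int_0^{\tau_n}e^{\lambda t}\,dt=\mathbb E_\mu e^{\lambda\tau_n}.
$$

The case $n=0$ supplies the normalization, and we obtain

$$
\mathbb Q_C(N>n)=\frac{\mathbb E_\mu e^{\lambda\tau_n}}{\mathbb E_\mu e^{\lambda\tau}}. \tag{17}
$$

The strong Markov property at $\tau_n$ and Jensen's inequality give $\mathbb E_\mu e^{\lambda\tau}\ge e^{\lambda t_n}\,\mathbb E_\mu e^{\lambda\tau_n}$. Hence

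$$
\mathbb Q_C(N>n)\le e^{-\lambda t_n}, \tag{18}
$$

which is the bound used in Sec. IV C.

**General criterion.** *The family has memory if and only if, for some $\varepsilon>0$,*

$$
\liminf_{L\to\infty}\ \min_C\ \frac{\mathbb E_\mu e^{\lambda_C\tau}}{\mathbb E_\mu e^{\lambda_C\tau_{\lfloor\varepsilon L\rfloor}}}<\infty. \tag{19}
$$

*The minimum is over maximal classes with $N(C)>\varepsilon L$, and is infinite if there are none.*

Suppose first that Eq. (19) holds. By Eq. (17), there are $b>0$ and, for infinitely many $L$, classes with $\mathbb Q_C(N>\varepsilon L)\ge b$. A start in $C$ gives $\mathbb Q_x=\mathbb Q_C$, with mean density at least $b\varepsilon$. A start with $\lfloor b\varepsilon L/2\rfloor$ particles gives mean density at most $b\varepsilon/2$. So there is memory.

If Eq. (19) fails for every $\varepsilon$, then $N/L\to0$ in probability under all the $\mathbb Q_C$, uniformly in $C$. The same holds for their mixtures $\mathbb Q_x$, so there is no memory.

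The conjecture of Ref. [6] concerns the linear arrangement $\mathcal S_L\to\dots\to\mathcal S_1\to\mathcal S_0$. Here $\mathcal S_k$ is the CC with $k$ particles, and each of its configurations escapes to $\mathcal S_{k-1}$ at total rate $\Omega_k$. Let $\Omega_*=\min_k\Omega_k$, and let $\bar k$ be the lowest minimizer. The conjecture is that memory occurs if and only if $\Omega_*/\Omega_k$ vanishes at least as fast as $1/L$ for all $k<\bar k$.

In this setting the sojourn times are independent exponentials, and the maximal classes are the strict running minima of $\Omega_k$. Equation (17) reduces to the known product [2,6]

$$
\mathbb Q_{\mathcal S_j}(N>n)=\prod_{k\le n}\Big(1-\frac{\Omega_j}{\Omega_k}\Big),\qquad n<j. \tag{20}
$$

Among maximal classes, this tail is largest for $j=\bar k$. Put

$$
Y_n=\sum_{k\le n}\frac{\Omega_*}{\Omega_k-\Omega_*},
$$

with a term read as $\infty$ if $\Omega_k=\Omega_*$. For $j=\bar k$, the reciprocal of the product is $\prod_{k\le n}[1+\Omega_*/(\Omega_k-\Omega_*)]$. Thus, for every $n$,

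$$
e^{-Y_n}\le\mathbb Q_{\mathcal S_{\bar k}}(N>n)\le\frac1{1+Y_n}.
$$

**Criterion for linear chains.** *There is memory if and only if, for some $\varepsilon>0$,*

$$
\boxed{\;\liminf_{L\to\infty}\ \sum_{k\le\varepsilon L}\frac{\Omega_*}{\Omega_k-\Omega_*}<\infty.\;} \tag{21}
$$

The conjectured condition implies Eq. (21) when $\bar k$ grows in proportion to $L$. If, in addition, all ratios below $\bar k$ are of the same order $L^{-\kappa}$, the sum is of order $L^{1-\kappa}$. This recovers the proposed threshold $\kappa=1$.

The condition is not necessary, however. In both examples below, $\bar k=\lfloor dL\rfloor$ with $0<d<1$, and $\Omega_{\bar k}=1$. Both are BDD models without birth, with death rate $\Omega_k/k$ per particle.

1. Let $\Omega_k=(k+1)^2$ for $k\ne\bar k$. For $\rho_0>d$, Eq. (20) gives $\mathbb Q(N>n)=(n+2)/(2n+2)$ for $n<\bar k$. The limiting density is $0$ or $d$, each with probability $1/2$. For $\rho_0<d$ it is $0$. There is memory, although $\Omega_*/\Omega_k$ is independent of $L$ at every fixed $k$.

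2. Let $\Omega_k=L^2$ for $k\le dL/2$, and $\Omega_k=2$ for all other $k\ne\bar k$. For $\rho_0>d$, the product (20) stays above $1-1/L$ up to $n=dL/2$ and then halves at each step. The limiting density is $d/2$, whereas it is $0$ for $\rho_0<d/2$. There is memory, although asymptotically half of the ratios equal $1/2$.

The second example also shows that the QS density need not be the density of the slowest class.

## VI. Discussion and conclusion

We have shown that the static exponents of an absorbing transition can depend continuously on the initial density under homogeneous nearest-neighbour dynamics. Compared with Ref. [6], the rates are local and independent of $L$, the preparation is a product measure, and the memory reaches $\beta$ in each typical sample. The exponentially small escape rates that were an input to the BDD model here emerge from a walker climbing a barrier.

The mechanism is selection by survival. Long clusters slow the walker down and short ones speed it up, so conditioning keeps the former and discards the latter. The dividing length grows as $\ln(1/\Delta)$ at a rate set by the dynamics. The abundance of clusters of that length is set by the preparation. The ratio of the two decay constants is $\beta$.

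The model was designed to be solvable, and we do not claim that its behaviour is generic. The result concerns the order of limits used in Ref. [6], with $t\to\infty$ first. The selected configurations are reached by rare trajectories, so unbiased sampling of a large system should not be expected to find them. We have not determined a finite-size scaling form. Whether a varying $\beta$ persists when the particles also diffuse remains open.

For processes without birth, Eq. (19) settles when memory survives the thermodynamic limit. For a linear chain of classes, it is decided by the sum (21) over an arbitrarily small range of densities next to the absorbing state.

## Appendix A: Quasi-stationary states of reducible chains

The structural facts here are standard [2–5]; we include short proofs. Let $\mathbf A$ be the generator restricted to the nonabsorbing configurations accessible from $x$, acting on row vectors. For each class $C$, the Perron–Frobenius theorem gives the block $\mathbf A_C$ a simple eigenvalue $-\lambda_C$. It has a positive left eigenvector $\pi_C$, normalized to sum to one, and a positive right eigenvector $f_C$. All other eigenvalues of the block have smaller real part.

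**Existence of the limit.** The spectrum of $\mathbf A$ is the union of the block spectra. Row $x$ of $e^{t\mathbf A}$ is therefore $e^{-\Lambda t}[p(t)+o(1)]$, with $p$ a vector of polynomials.

The chain can reach a slowest class and stay there, so its survival probability is at least a constant times $e^{-\Lambda t}$. Hence $p\ne0$. The leading coefficient of $p$ is nonnegative. Since $p'=p(\mathbf A+\Lambda)$, it is a left eigenvector with eigenvalue $-\Lambda$. After normalization it equals $\mathbb Q_x$.

**Decomposition.** Let $\mathbb Q\mathbf A=-\lambda\mathbb Q$ for a probability vector $\mathbb Q$. Its support is closed under accessibility. For a class $C$ in the support, let $g_C\ge0$ be the vector of probability fluxes into $C$ from other classes. Multiplying the equation on $C$ by $f_C$ gives

$$
(\lambda_C-\lambda)\,\mathbb Q|_C\cdot f_C=g_C\cdot f_C. \tag{A1}
$$

Classes without inflow thus have $\lambda_C=\lambda$ and $\mathbb Q|_C\propto\pi_C$. All other classes in the support have $\lambda_C>\lambda$. The classes without inflow are therefore maximal, and they determine the rest of $\mathbb Q$ linearly.

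For a maximal class $C$, let $D$ be the set of other nonabsorbing configurations accessible from it. The flux out of $\pi_C$ is $\lambda_C\mu$. Solving the eigenvalue equation on $D$ gives

$$
\mathbb Q_C\propto\pi_C+\lambda_C\,\mu|_D\int_0^\infty e^{\lambda_Ct}\,e^{t\mathbf A_D}\,dt. \tag{A2}
$$

The integral converges because $C$ is maximal. Every $\mathbb Q$ is a mixture of the $\mathbb Q_C$ with $\lambda_C=\lambda$.

**Equation (3).** The matrix $G=(-\mathbf A_C)^{-1}$ is nonnegative, with spectral radius $1/\lambda_C$ and largest row sum $T_C$. This gives the lower bound. The entry $G(y,z)$ is the mean time spent at $z$ starting from $y$, so $G(y,z)\le G(z,z)$. A diagonal entry of a nonnegative matrix cannot exceed its spectral radius. Summing over $z$ gives the upper bound.

**Equation (4).** Sum the identity $\mathbb Q_C=\lambda_C\mathbb Q_C(-\mathbf A)^{-1}$ over $\mathcal B$.

## Appendix B: Why only one walker survives

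Each $C_K$ is irreducible and contains a configuration, with a $B$ walker, whose total exit rate is 1. The eigenvalue equation for $\pi_{C_K}$ at that configuration gives $\lambda_{C_K}<1$. Hence $\Lambda<1$.

Let $C$ be a maximal class with $\lambda_C=\Lambda$. The particles and marks are the same throughout $C$. A walker in state $E$ or $S$ can return to its present site and state only after a particle has been removed. If $C$ contained such a walker, its next move would leave $C$, giving $\lambda_C\ge1$. So $C$ contains no such walker.

Suppose that $C$ has at least two marks, and choose a compartment $J$ containing a cluster. Let $\lambda_J$ be the decay rate obtained by closing $J$ into a ring of its own and stopping when its walker turns into $E$. While the system stays in $C$, the walker of $J$ follows this isolated dynamics. The class is left no later than when that walker turns into $E$. Thus $\lambda_C\ge\lambda_J$.

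From $C$, remove all marks except the one just beyond the right end of $J$, and erase all clusters outside $J$. This leads to a different class $C'$. Its single compartment consists of an empty stretch followed by $J$.

Delete from a trajectory in $C'$ the time spent in the empty stretch. A free walker that leaves $J$ returns free to the first site of $J$. An armed walker leaves that site at rate 1 and also returns to it free. What remains is exactly the isolated dynamics of $J$.

Restoring the deleted time can only postpone the exit, so $\lambda_{C'}\le\lambda_J\le\lambda_C$. This contradicts the maximality of $C$. Hence $C$ has one mark and is of the form $C_K$.

## Appendix C: Lifetime of a communicating class

Let $v_j$ be the mean time for a free walker at $h_{j-1}$ to complete its first rightward crossing of link $j$. For $j=M$, completing the crossing means becoming armed. Set $v_0=0$ and $n_0=0$.

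An attempt from $h_{j-1}$ has three possible outcomes. It may cross link $j$, or return to $h_{j-1}$. For $j>1$ it may also end at $h_{j-2}$, which happens at rate 1 and leaves a mean time $v_{j-1}+v_j$ to go. Conditioning on the first attempt gives

$$
e^{-w(n_j)}\,v_j=c_j+v_{j-1}, \tag{C1}
$$

where $c_j$ is 1 plus the sum, over the types of attempt, of the rate times the mean transit time.

Across $n$ particles, $R$ and $B$ take mean time $n$, and an attempt as $R'$ takes mean time at most $2n$. Since $1-\Delta\le2$,

$$
1\le c_j\le1+n_{j-1}+4n_j,\qquad\sum_jc_j\le M+5N\le5L,
$$

where we used $M=L-N$.

Solving Eq. (C1), the mean time to go from the mark to the armed state is

$$
U=\sum_jv_j=\sum_{i\le j}c_i\exp\Big(\sum_{l=i}^jw(n_l)\Big). \tag{C2}
$$

The term with $i=1$ and $j=M$, together with $T_{C_K}\ge U$, proves the lower bound in Eq. (12). Equation (C2) also gives $U\le5L^2e^{H(K)}$.

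From any configuration of $C_K$, the walker becomes free or starts erasing within mean time $3L$. From any empty site, a free walker becomes armed within mean time $U$. The ensuing sweep lasts at most $L$ on average, and it starts an erasure with probability at least $1/2$. Therefore

$$
T_{C_K}\le3L+2(U+L)\le15L^2e^{H(K)}.
$$

Finally, suppose that $k$ clusters remain and $N\le L/4$. There are $M-k\ge L/2$ empty links, arranged in at most $k+1$ stretches. On an empty link, Eq. (C1) gives $v_j\ge1+v_{j-1}$, so a stretch of $g$ links contributes at least $g^2/2$ to $U$. The Cauchy–Schwarz inequality then yields

$$
U\ge\frac{(L/2)^2}{2(k+1)}=\frac{L^2}{8(k+1)},
$$

which is the bound used in Sec. IV C.
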